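# Pulse confinement to all orders in optical fibers with random dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resetting the accumulated random dispersion of a fiber to zero at intervals $l$, known as pinning, slows the degradation of a soliton but leaves a random disturbance on every leg. We show that this disturbance can be cancelled to any order by pinning to small nonzero values. These values are computed from the measured dispersion and do not depend on the signal. For every $N$, a suitably prepared nonrandom pulse then stays close to the soliton family over a distance $l^{-N}$, with a failure probability smaller than any power of $l$. The result is proved for the unaveraged nonlinear Schrödinger equation, without filters or damping, both for constant positive dispersion and for dispersion management. For constant dispersion, the fluctuations of the pulse shape at regularly spaced points are also reduced below any prescribed power of $l$.

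---

The dispersion of a real fiber fluctuates along its length [1]. A soliton responds to these fluctuations by radiating, and it gradually loses amplitude [2]. Since the fluctuations are frozen into the fiber, they can be measured and compensated by passive elements. Chertkov, Gabitov and Moeser [3] proposed to return the accumulated random dispersion to zero at regular or nearly regular intervals. Their averaged equation and their simulations showed a strong reduction of pulse broadening.

In this paper we keep the compensators in the same places and change the rule by which they are set. We prove that the new rule confines a pulse over a distance exceeding any prescribed power of the inverse pinning period.

The envelope $\psi(z;t)$ obeys
$$-i\partial_z\psi=d(z)\,\partial_t^2\psi+2|\psi|^2\psi ,\tag{1}$$
where $z$ is distance and $t\in\mathbb R$ is retarded time. We write the accumulated dispersion as
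$$R(z)=\int_0^z d(z')\,dz'=d_0z+a\,\sigma(z/p)+W(z)+c(z),\qquad d_0>0 .\tag{2}$$
Here $\sigma$ is the triangle wave of period one with range $[-1,1]$ and $\sigma(0)=0$. Following [3], we distinguish Model (A), constant dispersion, where $a=0$, from Model (B), dispersion management with period $p$, where $a>0$.

The pinning points $0=l_0<l_1<\dots$ divide the fiber into legs of length at most $l$. The function $W$ is the pinned noise. For white noise of strength $D$ it is an independent Brownian bridge on each leg. The *offset* $c(z)$ is constant on each leg and is set by the compensators, which we treat as lumped linear elements. The method of [3] is the choice $c=0$.

Let $T(r)=e^{ir\partial_t^2}$. The dechirped field $u=T(d_0z-R(z))\psi$ satisfies
$$\partial_zu=id_0\partial_t^2u+iN_{R(z)-d_0z}(u),\qquad N_r(u)=2T(-r)\big(|T(r)u|^2T(r)u\big).\tag{3}$$
This equation gives (1) its meaning when $R$ is rough. It is locally well posed in the algebra $H^1$, uniformly in $R$, and it conserves the $L^2$ norm $\|u\|$. With $\nabla=\delta/\delta\bar u$ we have $N_r=\nabla P_r$, where $P_r(u)=\int|T(r)u|^4dt$. We use the real inner product $(f,g)=\mathrm{Re}\int f\bar g\,dt$.

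The solitons of the averaged noiseless problem [4] form the set $\mathcal G$ of minimizers of
$$E_a(u)=d_0\|u_t\|^2-\frac12\int_{-1}^1P_{ax}(u)\,dx\qquad\text{at fixed }\|u\|^2=M .$$
The minimum is finite and negative, and every minimizing sequence has a subsequence that converges in $H^1$ after translations [5]. For $a=0$, $\mathcal G$ consists of the phase rotations and translates of a sech profile $Q_0$. In that case the Hessian of the constrained energy at $Q_0$ is coercive in $H^1$ on functions orthogonal to $Q_0$, $iQ_0$ and $Q_0'$ [6].

Pinning was studied further, by averaging and by simulation, in [7]. The effect of strong dispersion management on random fibers was analyzed in [8]. Rigorous results include well-posedness for rough dispersion [9], stability of $\mathcal G$ under the averaged flow, and averaging theorems for noiseless maps [5,10]. The averaging theorems reach at most a fixed power of the inverse map period. We know of no earlier theorem on confinement over long distances in a pinned random fiber.

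Ordinary pinning leaves an error of power size. In Model (A) with fixed $D$, each leg changes the pulse shape by a random amount of order $D^{1/2}l^{3/2}$ [11]. Heuristically, such changes add up to order one at $z\sim1/(Dl^2)$.

One may ask whether every passive compensation is limited by some power law of this kind. It is not. The remedy is to group the legs into blocks and to *choose the offsets so that finitely many iterated integrals of the accumulated dispersion take the same prescribed values on every block*. The precise statement makes no statistical assumption on $W$.

**Theorem.** *Fix $d_0>0$, $M>0$, $a\ge0$ and an integer $N\ge1$. There is $\gamma>0$ such that the following holds for all sufficiently small $\varepsilon$. Let $p\le\varepsilon^2$, with $p=\varepsilon^2$ in Model (A), and put*
$$Z=\varepsilon^{-N},\qquad h=p\lceil\varepsilon/p\rceil .$$
*Suppose that $l\le\varepsilon p$ and that $|W|\le\varepsilon$ on $[0,Z+1]$. Then there are offsets $c=O(\varepsilon^\gamma)$ and a pulse $Q$ with $\|Q\|^2=M$ such that every solution with $\|u(0)-Q\|_{H^1}\le Z^{-10}$ exists up to $Z$ and satisfies*
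$$\sup_{0\le z\le Z}\operatorname{dist}_{H^1}(u(z),\mathcal G)=o(1)\qquad(\varepsilon\to0),\tag{4}$$
*uniformly in $p$, $W$, the pinning points and the initial field. In Model (A), moreover,*
$$\inf_{\phi,y}\big\|u(jh)-e^{i\phi}Q(\cdot-y)\big\|_{H^1}=O(Z^{-3})\qquad\text{for all }jh\le Z .\tag{5}$$
*The offsets in the block $[jh,(j+1)h]$ are determined by $W$ and the pinning points in that block. The pulse $Q$ depends on neither.*

To apply this to white noise, fix $0<\beta\le1/2$ and assume $Dl\le l^\beta$. This holds for any fixed $D$ when $l$ is small. Let the legs have arbitrary lengths between $l/3$ and $l$, which includes both the periodic and the quasi-periodic pinning of [3]. In Model (B), assume also that $l^{1-\beta}\le p\le l^\beta$.

Take $\varepsilon=l^{\beta/3}$. On one leg, $\sup|W|$ exceeds $\varepsilon$ with probability at most $2\exp(-2\varepsilon^2/Dl)$. The hypotheses of the theorem therefore fail with probability $O\big(Zl^{-1}\exp(-2l^{-\beta/3})\big)$. Since $N$ is arbitrary, $Z$ can be any power of $1/l$.

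The proof has two parts. We first make all blocks act identically on low frequencies. We then show that high frequencies, which the offsets cannot control, leave the pulse before they are amplified.

Several of the ideas are borrowed. Cancellation order by order is the principle of average Hamiltonian theory and of random multipolar driving [12]. Iterated integrals are matched in cubature on Wiener space [13]. Linearization about a deliberately nontrivial control is due to Coron and to Sontag [14]. Modified energies [15] were used for solitons of discretized equations in [16], and the local decay estimate is of a standard type [17].

We set
$$n=9N,\qquad \Lambda=\lceil\varepsilon^{-\gamma}\rceil,\qquad K=\Lambda^3,\qquad b=\max(a,1/\Lambda).$$
The symbol $\Lambda^C$ denotes a power whose exponent depends on $n$ only. Finitely many such powers occur, and $\gamma$ is chosen so small that each is at most $\varepsilon^{-1/4}$. We then fix an integer $J\ge10N/\gamma$. Constants hidden in $\lesssim$ and $O(\cdot)$ may depend on $d_0,M,a,N,J$.

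We begin with the prescribed values of the iterated integrals. Consider noncommutative polynomials in letters $e_0,\dots,e_K$, with words longer than $n$ set to zero. This algebra has dimension $\lesssim\Lambda^C$, and we give it the Euclidean norm of the coefficients. Let $\mathfrak n$ be the space of Lie polynomials in which the word $e_0$ has coefficient zero. It is the Lie ideal generated by $e_1,\dots,e_K$.

For a bounded control $\alpha:[0,1]\to\mathbb R^K$, solve
$$g'=g\Big(e_0+\sum_{k\ge1}\alpha_k(s)e_k\Big),\qquad g(0)=1,$$
and put $g[\alpha]=g(1)$. The coefficient of $e_{k_1}\cdots e_{k_m}$ in $g[\alpha]$ is the integral of $\prod_i\alpha_{k_i}(s_i)$ over $\Sigma_m=\{0<s_1<\dots<s_m<1\}$, where $\alpha_0=1$. By Chen's theorem [13], $\log g[\alpha]\in e_0+\mathfrak n$.

*(I) There is a step control $\alpha^*$ with zero mean and $\sum_k|\alpha^*_k(s)|\lesssim1/K$, and a linear map $\mathcal R$ from $\mathfrak n$ to step controls with $\|\mathcal R\theta\|_\infty\lesssim\Lambda^C|\theta|$, such that $\theta\mapsto\log\big(g[\alpha^*+\mathcal R\theta]\,g[\alpha^*]^{-1}\big)$ has the identity as its derivative at $0$. All these controls use one partition with $\lesssim\Lambda^C$ steps.*

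A variation of the control produces
$$\delta g\,g^{-1}=\int\sum_{k\ge1}\delta\alpha_k(s)\,g(s)e_kg(s)^{-1}ds .$$
The range of step variations is thus $V=\operatorname{span}\{g(s)e_kg(s)^{-1}:k\ge1\}$.

First use only the letters $e_0,\dots,e_n$, and allow controls of any duration. Choose a step control for which $\dim V$ is maximal. Let $V_0$ be the span of all $\tilde ge_k\tilde g^{-1}$ with $k\ge1$ and $\tilde g$ the endpoint of any step control. This space is invariant under conjugation by $\exp s(e_0+\sum\alpha_ke_k)$ for $s\ge0$. Differentiating in $s$ shows that it is an ideal, so $V_0=\mathfrak n$.

No prolongation of the chosen control enlarges $V$. Hence $V$ contains a conjugate of $V_0$, and $V=\mathfrak n$. Prolong the control so that its mean is zero, and fix a right inverse of its derivative consisting of step variations. These choices depend on $n$ only.

Now divide $[0,1]$ into $\binom Kn$ equal slots, one for each subset $I\subset\{1,\dots,K\}$ of size $n$. In slot $I$, which starts at $s_I$, run the fixed control on the letters in $I$, compressed to the slot and with amplitude multiplied by $1/K$. This defines $\alpha^*$.

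These rescalings multiply the letters by factors that, together with their inverses, are $\lesssim\Lambda^C$. Therefore, if $\theta_I\in\mathfrak n$ involves only $e_0$ and letters in $I$, a variation in slot $I$ of size $\lesssim\Lambda^C|\theta_I|$ produces $g(s_I)\theta_Ig(s_I)^{-1}$.

A word has at most $n$ letters. Sorting by letter content thus gives a linear splitting $\theta=\sum_I\theta_I$ of $\mathfrak n$ that preserves word length. The corresponding variations together produce $(1+S)\theta$, where $\|S\|\lesssim\Lambda^C$ and $S$ strictly increases word length. Since $S^n=0$, the inverse $(1+S)^{-1}$ has norm $\lesssim\Lambda^C$. Composing with it gives $\mathcal R$ and proves (I).

We next define the offsets. Let $L_k$ be the Legendre polynomials, orthonormal for $dx/2$ on $[-1,1]$, so that $|L_k|\le\sqrt{2k+1}$ there. By the Markov and Chebyshev inequalities, $L_0,\dots,L_K$ and their first two derivatives are $\lesssim\Lambda^C$ for $|x|\le1+K^{-2}$. For $|\theta|\le2\sqrt\varepsilon$ put
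$$\alpha^\theta=\alpha^*+\mathcal R\theta,\qquad \rho_\theta(s,x)=1+\sum_{k\ge1}\alpha^\theta_k(s)L_k(x).$$
Then $|\rho_\theta-1|\le1/\Lambda$ for small $\varepsilon$.

Define $U_\theta(s,x)\in[-1,1]$ by $\int_{-1}^{U_\theta}\rho_\theta(s,x')\,dx'=x+1$. The map $x\mapsto U_\theta$ carries $dx/2$ to $\rho_\theta\,dx/2$, is 2-Lipschitz, and moves points by at most $2/\Lambda$. Its first two derivatives in $\theta$ are $\lesssim\Lambda^C$.

On a leg $[l_i,l_{i+1})$ contained in block $j$, set
$$c=b\,U_\theta(s_i,x_i)-a\,x_i,\qquad s_i=l_i/h-j,\quad x_i=\sigma(l_i/p).\tag{6}$$
On legs that straddle a block end, set $c=0$. Thus $|c|\lesssim1/\Lambda$. In Model (A), this rule superimposes a weak dispersion map of amplitude $1/\Lambda$. The normalized accumulated dispersion in the block is
$$X_\theta(s)=\frac{R(jh+hs)-d_0jh}{b},\qquad 0\le s\le1 .$$

*(II) In each block one can choose $\theta$ so that, for all $m\le n$ and all polynomials $f$ of degree at most $K$ in each variable,*
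$$\int_{\Sigma_m}f\big(X_\theta(s_1),\dots,X_\theta(s_m)\big)\,ds=\int_{\Sigma_m}\int_{[-1,1]^m}f(x)\prod_i\frac{\rho_0(s_i,x_i)}{2}\,dx\,ds .\tag{7}$$
*With these offsets, for every real $r$,*
$$\int_0^{Z+h}\frac{dz}{(1+\Lambda|r-R(z)|)^2}\lesssim\frac1\Lambda .\tag{8}$$

Since $|W|\le\varepsilon$, $h\le2\varepsilon$ and $l/p\le\varepsilon$, we have $|X_\theta|\le1+O(\varepsilon\Lambda)$ everywhere. We also have
$$X_\theta(s)=U_\theta\big(s,\sigma(hs/p)\big)+O(\varepsilon\Lambda),\tag{9}$$
except on legs that contain a block end or a point of the step partition.

Over a full period of $\sigma$ lying inside one step, $L_k(U_\theta)$ has mean exactly $\alpha^\theta_k$. The exceptional legs and the incomplete periods occupy a fraction $\lesssim\Lambda^C\varepsilon$ of the block, because $p/h\le\varepsilon$. Consequently the primitives of $\tilde\alpha^\theta_k(s)=L_k(X_\theta(s))$ and of $\alpha^\theta_k(s)$ differ by $O(\Lambda^C\varepsilon)$.

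The corresponding solutions satisfy $(\tilde gg^{-1})'=\sum_k(\tilde\alpha^\theta_k-\alpha^\theta_k)\,\tilde ge_kg^{-1}$. One integration by parts gives $g[\tilde\alpha^\theta]=g[\alpha^\theta]+O(\Lambda^C\varepsilon)$. By (I) and Taylor's formula, the $\mathfrak n$-valued map
$$\Gamma(\theta)=\theta-\log\big(g[\tilde\alpha^\theta]\,g[\alpha^*]^{-1}\big)$$
is therefore $O(\Lambda^C\varepsilon)$ on $|\theta|\le2\sqrt\varepsilon$.

The second derivatives of $\Gamma$ are $\lesssim\Lambda^C$. By interpolation, its first derivative is $O(\Lambda^C\sqrt\varepsilon)$ on $|\theta|\le\sqrt\varepsilon$, so $\Gamma$ is a contraction of this ball. At the fixed point, $g[\tilde\alpha^\theta]=g[\alpha^*]$. This is (7) for products of Legendre polynomials, and hence for all the stated $f$.

To prove (8), fix an interval of length $1/\Lambda$. The blocks in which $R$ can meet it have total length $\lesssim b$, because $d_0>0$. By (9) and $\rho_\theta\le2$, $R$ lies in the interval on a fraction $\lesssim1/(b\Lambda)+\Lambda^C\varepsilon\lesssim1/(b\Lambda)$ of each such block. The set of these $z$ thus has measure $\lesssim1/\Lambda$. Summing over adjacent intervals gives (8).

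The right-hand side of (7) contains no trace of $W$. We now transfer this property to the field. Let $\chi$ be smooth, real and even, equal to one on $[-1,1]$ and supported in $[-2,2]$. Put $\Lambda_k=(4n+6)^k\Lambda$, and let $\Pi_k$ be the Fourier multiplier $1-\chi(\omega/\Lambda_k)$. Note that $\Lambda_{J+1}\lesssim\Lambda$, so $J$ affects constants but not the exponents in $\Lambda^C$.

*(III) There is a functional $\mathcal E=E_b+B$, independent of $W$ and of the pinning points, such that for fields bounded in $H^1$*
$$\big|\mathcal E\big(u((j+1)h)\big)-\mathcal E\big(u(jh)\big)\big|\lesssim\|\Pi_Ju(jh)\|_{H^1}+h^n .\tag{10}$$
*It is invariant under phase rotations and translations. The gradient $\nabla B$ is a finite sum of terms*
$$\int\kappa(\tau)\prod_{i=1}^m u^\sharp(t-\tau_i)\,d\tau,\qquad 3\le m\le2n+3,\qquad\int(1+|\tau|^2)|\kappa|\,d\tau\lesssim h\Lambda^C,\tag{11}$$
*where each $u^\sharp$ is $u$ or $\bar u$.*

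To propagate through a block, one solves $\partial_sv=ihN_{bX_\theta(s)}(v)$ on $[0,1]$ and then applies $T(d_0h)$. Picard iteration in $H^1$ shows that an input $v$ is mapped to
$$T(d_0h)\Big[v+\sum_{m=1}^nh^m\int_{\Sigma_m}F_m\big(X_\theta(s_1),\dots,X_\theta(s_m);v\big)\,ds\Big]+O(h^{n+1}).\tag{12}$$
Here $F_m(x;v)$ is a finite sum of nested products of $2m+1$ copies of $v$ or $\bar v$, with propagators $T(\pm bx_i)$ inserted.

Suppose that $v$ has spectrum in $|\omega|\le2\Lambda_J$. Then every intermediate product has spectrum in $|\omega|\le\Lambda_{J+1}$. For $|x_i|\le2$, the $k$th derivative of $\zeta\mapsto F_m(\zeta x;v)$ is thus $\lesssim(C_1\Lambda^2)^k$ in $H^1$, with constants independent of $k$. The Taylor polynomial of $F_m$ in $x$ of degree $K=\Lambda^3$ has error
$$\lesssim\frac{(C_1\Lambda^2)^{K+1}}{(K+1)!}\lesssim h^{n+1}.$$
We may therefore apply (7) in (12). The output equals $\Phi_h(v)+O(h^{n+1})$, where $\Phi_h$ is the main term of (12) with each $F_m$ averaged as on the right of (7).

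Now freeze $b$ and $\rho_0$, and regard $h$ as a variable. Through order $h^n$, $\Phi_h$ agrees with the formal flow over $0\le s\le2$ of $\partial_su=-ih\nabla H(s)$, where
$$H(s)=-\frac12\int_{-1}^1P_{bx}\,\rho_0(s,x)\,dx\quad(s\le1),\qquad H(s)=d_0\|u_t\|^2\quad(s>1).$$
By Magnus's theorem [15], this formal flow is the time-one flow of a formal Hamiltonian $\sum_{m\ge1}h^m\Omega_m$, which it therefore conserves. Here $\Omega_m$ is a universal combination of integrals of nested Poisson brackets of $m$ values of $H$. Also $\Omega_1=\int_0^2H\,ds=E_b$, because $\alpha^*$ has zero mean.

In Fourier variables, the two parts of $H$ have symbols $d_0\omega^2$ and, up to a constant, an average of $\exp[-ibx(\omega_1^2+\omega_2^2-\omega_3^2-\omega_4^2)]$. A bracket produces sums of products of two symbols, with one frequency eliminated by the conservation of total frequency. So for $2\le m\le n+1$, $\Omega_m$ is a sum of forms of degree between $4$ and $2n+4$ with smooth symbols. On $|\omega_i|\lesssim\Lambda$, these symbols and their derivatives up to order $2n+8$ are $\lesssim\Lambda^C$.

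Put $\mathcal H_h=\sum_{m=1}^{n+1}h^{m-1}\Omega_m$. For $v$ as above, the Taylor coefficients in $h$ of $\mathcal H_h(\Phi_hv)-\mathcal H_h(v)$ vanish through order $n$. The next derivative is $\lesssim\Lambda^C$, since all the functions involved have frequencies $\lesssim\Lambda$. The difference is therefore $O(\Lambda^Ch^{n+1})=O(h^n)$.

Define
$$B(u)=(\mathcal H_h-E_b)\big((1-\Pi_{J+1})u\big).$$
Its symbols are smooth and compactly supported, and their Fourier transforms give (11). Moreover, $\mathcal E=\mathcal H_h$ at both $v$ and $\Phi_hv$. Finally, take $v=(1-\Pi_J)u(jh)$. Both $\mathcal E$ and the block map are uniformly Lipschitz on bounded sets of $H^1$, and (10) follows.

We measure the state of the pulse by its excess energy,
$$\eta(u)=\mathcal E\big(\sqrt M\,u/\|u\|\big)-\inf_{\|v\|^2=M}\mathcal E(v).$$
On the sphere $\|u\|^2=M$ we have $|B|\lesssim h\Lambda^C$ and $P_r(u)\lesssim\|u_t\|$. Bounded excess thus implies a bounded $H^1$ norm there. On bounded sets of $H^1$, the difference $\mathcal E-E_a$ tends to zero together with its first two derivatives. For $a=0$ this uses $\|(T(r)-1)f\|\le\sqrt{2|r|}\,\|f_t\|$. By the compactness of minimizing sequences,
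$$\operatorname{dist}_{H^1}(u,\mathcal G)\to0\qquad\text{as }\eta(u)\to0\text{ and }\varepsilon\to0,\quad\|u\|^2=M.\tag{13}$$

We also need quantitative localization. With $\langle t\rangle=(1+t^2)^{1/2}$, let $\mathcal X$ be the space with norm $\|\langle t\rangle^2f\|_{H^1}$, and let $\mathcal Y=\mathcal X\cap H^3$. The space $\mathcal Y$ is an algebra. Integration by parts gives $\|\langle\omega\rangle^2\partial_\omega\hat f\|\lesssim\|f\|_{\mathcal Y}$, and it follows that $T(r)$ is bounded on $\mathcal Y$ for bounded $r$.

*(IV) If $\|u\|^2=M$ and both $\eta=\eta(u)$ and $\varepsilon$ are small enough, then for some $y\in\mathbb R$*
$$u=q+w,\qquad\|q(\cdot+y)\|_{\mathcal Y}\lesssim1,\qquad\|w\|_{H^1}\lesssim\sqrt\eta ,\tag{14}$$
$$\|\Pi_ku\|_{H^1}\lesssim\Lambda^{-k}+\sqrt\eta\qquad(0\le k\le J).\tag{15}$$

For $\|f\|_{H^1}\le1$, the function $s\mapsto\eta(u+sf)$ is nonnegative and has bounded second derivative near $0$. Its derivative at $0$ is therefore $O(\sqrt\eta)$. Equivalently,
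$$\|\nabla\mathcal E(u)+\lambda u\|_{H^{-1}}\lesssim\sqrt\eta,\qquad\lambda M=-(\nabla\mathcal E(u),u)\ge-E_b(u)-o(1).$$
Since the minimum of $E_a$ is negative, $\lambda$ is bounded below by a positive constant. Write $\nabla\mathcal E=-d_0\partial_t^2u-\mathcal N(u)$ and $G=(\lambda-d_0\partial_t^2)^{-1}$. Then
$$u=G\mathcal N(u)+e,\qquad\|e\|_{H^1}\lesssim\sqrt\eta .\tag{16}$$

The map $\mathcal N$ is a sum of real-multilinear terms of degree $3$ to $2n+3$, uniformly bounded on $H^1$. By the choice of $\Lambda_k$, $\Pi_{k+1}\mathcal N((1-\Pi_k)u)=0$. Hence (16) gives
$$\|\Pi_{k+1}u\|_{H^1}\lesssim\Lambda^{-2}\|\Pi_ku\|_{H^1}+\sqrt\eta ,$$
which proves (15).

For bounded $r$, the symbol $e^{-ir\omega^2}/(\lambda+d_0\omega^2)$ has two bounded derivatives and decays like $\omega^{-2}$. So $GT(r)$ maps $\mathcal X$ boundedly into $\mathcal Y$. Together with (11), this shows that each multilinear term of $G\mathcal N$ is bounded into $\mathcal Y$ when one argument is in $\mathcal Y$ and the others are in $H^1$.

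Fix a small $\varrho>0$. By (13) and compactness, after a translation we can write $u=u_0+u_1$, where $\|u_1\|_{H^1}\le\varrho$ and $u_0$ belongs to a fixed finite set of Schwartz functions. Let $\mathcal Lf$ be obtained from $G\mathcal N(u_1)$ by putting $f$ in the first argument of each term. On both $H^1$ and $\mathcal Y$, the operator $\mathcal L$ has norm $O(\varrho^2)$, which we make at most $1/2$. Equation (16) becomes
$$(1-\mathcal L)u_1=f_0+e,\qquad f_0=G\big(\mathcal N(u)-\mathcal N(u_1)\big)-u_0 .$$
Every term of $f_0$ contains $u_0$, so $f_0$ is bounded in $\mathcal Y$. Taking $q=u_0+(1-\mathcal L)^{-1}f_0$ and $w=(1-\mathcal L)^{-1}e$ proves (14).

We now choose the input pulse. Let $Q$ be any function with $\|Q\|^2=M$ and $\eta(Q)\le Z^{-20}$. If $\|u(0)-Q\|_{H^1}\le Z^{-10}$, then $\eta(u(0))\lesssim Z^{-10}$, and (15) gives
$$\|\Pi_ku(0)\|_{H^1}\lesssim I_k:=\Lambda^{-k}+Z^{-10}.$$
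Put $\delta=Z^{-3}$. It remains to control the first term on the right of (10).

*(V) If $\eta(u(jh))\le\delta^2$ for all $j\le j_0$, where $j_0h\le Z$, then*
$$\|\Pi_Ju(z)\|_{H^1}\lesssim\Lambda Z^{-9}\qquad\text{for }z\le z_*=(j_0+1)h .\tag{17}$$

Apply (14) at the start of each block. The normalization error is $O(Z^{-10})$ and goes into $w$. Propagate $q$ through the block by (3), which is locally well posed in $\mathcal Y$, and use Lipschitz dependence in $H^1$ for the remainder. It follows that for all $z\le z_*$, both $u(z)$ and $\psi(z)$ have the form (14), with remainder $O(\delta)$ and a center $y(z)$ that is constant on each block.

In particular, nine tenths of $\|u(z)\|^2$ lies within a bounded distance of $y(z)$. Since $u$ is bounded in $H^1$ and $\partial_zu$ in $H^{-1}$, we have $\|u(z)-u(z')\|\lesssim|z-z'|^{1/2}$. The windows around $y(z)$ and $y(z')$ must therefore overlap when $|z-z'|$ is below a fixed constant. As $R(z)-d_0z$ is bounded, we obtain
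$$|y(z)-y(z')|\le C_2(1+|r|),\qquad r=R(z)-R(z').$$

This implies the local decay estimate
$$\big\|\langle t-y(z)\rangle^{-2}\,T(r)\Pi_k\,\langle t-y(z')\rangle^{-2}\big\|_{H^1\to H^1}\lesssim(1+\Lambda|r|)^{-2}.\tag{18}$$
The estimate is trivial for $\Lambda|r|\le2C_2$. Otherwise $|y(z)-y(z')|\le\Lambda|r|$, because $\Lambda$ is large. An $L^2$ matrix element of the operator has the form
$$\int e^{i\varphi(\omega)}\big(1-\chi(\omega/\Lambda_k)\big)f_1\bar f_2\,d\omega,\qquad\varphi=-r\omega^2+(y(z)-y(z'))\,\omega,$$
with $f_1,f_2$ bounded in $H^2(d\omega)$. On the support of the integrand, $|\varphi'|\ge\Lambda|r|$ and $|\varphi''|\le2|\varphi'|/\Lambda$. Two integrations by parts give the bound in $L^2$. It extends to $H^1$ because $T(r)\Pi_k$ commutes with $\partial_t$ and the derivatives of the weights are bounded by multiples of the weights.

Define
$$\mu_k=\sup_{z\le z_*}\|\Pi_k\psi\|_{H^1},\qquad\nu_k=\sup_{z\le z_*}\|\langle t-y(z)\rangle^{-2}\Pi_k\psi\|_{H^1}.$$
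With $\psi_<=(1-\Pi_k)\psi$ we have
$$\Pi_{k+1}(|\psi|^2\psi)=\Pi_{k+1}\big(|\psi|^2\psi-|\psi_<|^2\psi_<\big).$$
The difference on the right is a sum of three products. Up to conjugation, each has one factor $\Pi_k\psi$ and two factors equal to $\psi$ or $\psi_<$.

Split those two factors according to (14), noting that $1-\Pi_k$ is uniformly bounded on $\mathcal X$. The part with two localized factors, multiplied by $\langle t-y(z)\rangle^2$, has $H^1$ norm $\lesssim\nu_k$. The rest has $H^1$ norm $\lesssim\delta\mu_k$. Insert this splitting into
$$\psi(z)=T(R(z))u(0)+2i\int_0^zT\big(R(z)-R(z')\big)\,|\psi|^2\psi(z')\,dz' .$$
Using (18) and (8) for $\nu_{k+1}$, and unitarity for $\mu_{k+1}$, we find
$$\nu_{k+1}\lesssim I_{k+1}+\nu_k/\Lambda+Z\delta\mu_k,\qquad\mu_{k+1}\lesssim I_{k+1}+Z\nu_k+Z\delta\mu_k .$$

Put $m_k=\nu_k+\mu_k/(Z\Lambda)$. Since $Z^2\Lambda\delta\le1/\Lambda$, we get $m_{k+1}\lesssim I_{k+1}+m_k/\Lambda$, and $m_0\lesssim1$. After $J$ steps,
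$$m_J\lesssim\Lambda^{-J}+Z^{-10}\lesssim Z^{-10}.$$
Thus $\mu_J\lesssim\Lambda Z^{-9}$. This is (17), because $\Pi_Ju$ and $\Pi_J\psi$ have the same $H^1$ norm.

The theorem now follows by induction on $j_0$. Under the hypothesis of (V), (10) shows that each block changes $\mathcal E$ by $O(\Lambda Z^{-9})$, since $h^n\lesssim Z^{-9}$. There are $O(Z/\varepsilon)=O(Z^2)$ blocks. The initial excess and the normalization in the definition of $\eta$ contribute $O(Z^{-10})$. Hence
$$\eta\big(u((j_0+1)h)\big)\lesssim\Lambda Z^{-7},$$
with a constant independent of $j_0$. For small $\varepsilon$ this is below $\delta^2=Z^{-6}$, which closes the induction.

Now (13) gives (4) at the block ends. Inside a block, $u(z)=T(d_0(z-jh))\,[u(jh)+O(h)]$. Since $\mathcal G$ is compact up to translations, (4) holds there too.

In Model (A), the implicit function theorem shows that a phase rotation and a translation bring any normalized field near $\mathcal G$ to the form
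$$(1-\|f\|^2/M)^{1/2}Q_0+f,\qquad f\perp Q_0,\ iQ_0,\ Q_0' .$$
By [6], $E_0$ is uniformly convex as a function of $f$ in a small $H^1$ ball. The same is then true of $\mathcal E$. Let $f_1$ and $f_2$ represent $Q$ and the normalized $u(jh)$. The excess at their midpoint is nonnegative, and it is at most $\delta^2-c_0\|f_1-f_2\|_{H^1}^2$ with $c_0>0$. This gives (5) and completes the proof.

The result amounts to a design rule. One measures the accumulated dispersion along each block, iterates the contraction $\Gamma$, and sets the compensators by (6). No additional compensators and no information about the signal are needed. In Model (A), (5) shows that the peak amplitude of the dechirped pulse has the same value at all block ends and in all admissible fibers, up to $O(Z^{-3})$. The nearly steady statistics observed numerically in [3] can thus be enforced to any algebraic accuracy. A weak dispersion map, of amplitude below $\varepsilon/2$, can be counted as part of $W$, so (5) covers it as well.

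The theorem is asymptotic and has several limits. We have not estimated how small $l$ must be for a given $N$. The dispersion is assumed to be measured and compensated exactly, and the input must be prepared to within $Z^{-10}$. For a map of fixed strength $a>0$, the rule needs many pinning points per map period. Whether any passive rule confines a pulse over an infinite distance at fixed $l$ is not settled here.

---

[1] L. F. Mollenauer, P. V. Mamyshev, M. J. Neubelt, Opt. Lett. **21**, 1724 (1996).

[2] F. Kh. Abdullaev, J. C. Bronski, G. Papanicolaou, Physica D **135**, 369 (2000); M. Chertkov *et al.*, Phys. Rev. E **67**, 036615 (2003).

[3] M. Chertkov, I. Gabitov, J. Moeser, Proc. Natl. Acad. Sci. USA **98**, 14208 (2001); arXiv:nlin/0011043.

[4] I. Gabitov, S. K. Turitsyn, Opt. Lett. **21**, 327 (1996).

[5] T. Cazenave, P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982), for $a=0$; V. Zharnitsky, E. Grenier, C. K. R. T. Jones, S. K. Turitsyn, Physica D **152–153**, 794 (2001), for $a>0$. We recall the standard argument. Write $E_a=d_0\|u_t\|^2-\bar P$. The bound $\bar P\lesssim\|u_t\|$ makes the infimum $E_*$ finite and minimizing sequences $u_k$ bounded, and wide pulses show $E_*<0$. Since $P_r(u)\le M\|T(r)u\|_\infty^2$, a translated subsequence has a weak limit $u\ne0$. Amplitude scaling gives $E_a(v)\ge(\mu/M)E_*+(M/\mu-1)\bar P(v)$ when $\|v\|^2=\mu$. Applied to $u$ and to $u_k-u$, together with the Brezis–Lieb lemma, this forces $\|u\|^2=M$. Convergence of $\bar P$, and then of the $H^1$ norms, follows.

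[6] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[7] M. Chertkov, I. Gabitov, P. M. Lushnikov, J. Moeser, Z. Toroczkai, J. Opt. Soc. Am. B **19**, 2538 (2002).

[8] J. Garnier, Opt. Commun. **206**, 411 (2002); M. J. Ablowitz, J. T. Moeser, Opt. Lett. **29**, 821 (2004).

[9] A. de Bouard, A. Debussche, J. Funct. Anal. **259**, 1300 (2010); K. Chouk, M. Gubinelli, Commun. Partial Differ. Equ. **40**, 2047 (2015).

[10] D. E. Pelinovsky, V. Zharnitsky, SIAM J. Appl. Math. **63**, 745 (2003); M.-R. Choi, D. Hundertmark, Y.-R. Lee, arXiv:2003.09076; M.-R. Choi, Y.-R. Lee, arXiv:2108.07444.

[11] Take $a=c=0$, and let $A$ be a Fourier multiplier with a real, smooth, compactly supported symbol. The quantity $(Au,u)$ is invariant under phase rotations, translations and $T(r)$. On a leg of length $l$ with input $v$ near $\mathcal G$, it changes by $\int_0^lf(d_0z+W)\,dz+O(l^2)$, where $f(r)=2(Av,iN_r(v))$. The derivative $f'$ is jointly continuous in $r$ and $v\in H^1$. At $v=Q_0$ we have $f'(0)=4\big(AQ_0,(Q_0^3)''-Q_0^2Q_0''\big)$, which is nonzero for a suitable $A$ because $\hat Q_0>0$. Given $v$, the random part of the change is thus asymptotic to $f'(0)\int_0^lW\,dz$, and this integral is Gaussian with variance $Dl^3/12$. So under ordinary pinning, the probability that the pulse at a given pinning point is within $o(l^{3/2})$ of a prescribed shape tending to $Q_0$, up to phase and position, tends to zero. This should be compared with (5).

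[12] U. Haeberlen, J. S. Waugh, Phys. Rev. **175**, 453 (1968); H. Zhao, F. Mintert, R. Moessner, J. Knolle, Phys. Rev. Lett. **126**, 040601 (2021).

[13] K.-T. Chen, Ann. Math. **65**, 163 (1957); T. Lyons, N. Victoir, Proc. R. Soc. Lond. A **460**, 169 (2004).

[14] J.-M. Coron, Math. Control Signals Syst. **5**, 295 (1992); E. D. Sontag, Syst. Control Lett. **19**, 221 (1992).

[15] W. Magnus, Commun. Pure Appl. Math. **7**, 649 (1954). Only the identity of formal power series is used here, and no convergence is required.

[16] D. Bambusi, E. Faou, B. Grébert, Numer. Math. **123**, 461 (2013). There the discretization supplies a frequency cutoff. Equation (1) has none, which is why (V) is needed.

[17] A. Jensen, Trans. Amer. Math. Soc. **291**, 129 (1985).
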